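\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\dd}{\mathrm d}
\newcommand{\J}{\mathsf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\D}{\mathbb D}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
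\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Probability of several gaps in the circular unitary ensemble with a Fisher--Hartwig singularity and the constant problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract }
We study the probability that a finite union of arcs contains no eigenvalue of the circular unitary ensemble with a Fisher--Hartwig singularity. Its scaling limit is the confluent hypergeometric-kernel determinant on a finite union of intervals. We derive the large gap asymptotics of both, with explicit constant terms and error $O(1/s)$, where $s$ is the scale of the gaps. The number of gaps is arbitrary, the singularity may lie inside a gap, outside the gaps or at an edge, and no Diophantine condition is imposed. The formula for the Toeplitz determinant is uniform from the microscopic scale up to arcs of fixed length. For the sine kernel, the result proves the formula proposed by Fahs and Krasovsky for any number of intervals.

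\medskip
\noindent{\it Keywords: Gap probability; Toeplitz determinants; confluent hypergeometric kernel; theta functions; Riemann--Hilbert problem; constant problem.}

\tableofcontents

\section{Introduction and statement of results}

The local eigenvalue statistics of large unitary-invariant random matrices are described by a few determinantal point processes. In each of them, the probability that a given set is empty is a Fredholm determinant. When the set is large, the growing terms in the logarithm of this determinant can be found by integrating a differential identity. The constant of integration is much harder to reach.

Throughout the paper $\alpha>-1/2$ and $\beta\in i\mathbb R$. The circular unitary ensemble with a Fisher--Hartwig singularity at $1$ is generated by the weight
\begin{equation}
w(e^{it})=|e^{it}-1|^{2\alpha}e^{i\beta(t-\pi)},\qquad 0<t<2\pi .
\end{equation}
For a union of arcs $\mathcal G$, let $D_n(\mathcal G)$ be the $n\times n$ Toeplitz determinant whose symbol is $0$ on $\mathcal G$ and $w$ elsewhere. The probability that $\mathcal G$ contains no eigenvalue is $D_n(\mathcal G)/D_n(\emptyset)$. Near the singularity the correlation kernel scales to the confluent hypergeometric kernel
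\begin{equation}\label{kernel}
K^{(\alpha,\beta)}(x,y)=\frac{\Gamma_+\Gamma_-}{2\pi i}\,\frac{A(x)\overline{A(y)}-A(y)\overline{A(x)}}{x-y},\qquad \Gamma_\pm=\frac{\Gamma(1+\alpha\pm\beta)}{\Gamma(1+2\alpha)},
\end{equation}
where $A(x)=\chi(x)^{1/2}|2x|^\alpha e^{-ix}\,{}_1F_1(1+\alpha+\beta;1+2\alpha;2ix)$ and $\chi(x)=e^{-i\pi\beta\sgn x}$. The choice $\alpha=\beta=0$ gives the sine kernel. We write
\[
F(\Sigma)=\det(I-K^{(\alpha,\beta)})_{L^2(\Sigma)}.
\]

For one symmetric interval, Deift, Krasovsky and Vasilevska \cite[Theorem 1]{dkv} proved that
\begin{equation}\label{DKV}
\ln F((-s,s))=-\frac{s^2}2+2\alpha s-\Big(\alpha^2-\beta^2+\frac14\Big)\ln s+c_0+\ln\frac{2^{-2\alpha^2}G(1+2\alpha)}{G(1+\alpha+\beta)G(1+\alpha-\beta)}+O\Big(\frac1s\Big).
\end{equation}
Here $G$ is the Barnes function and $c_0=\frac1{12}\ln2+3\zeta'(-1)$ is the Widom--Dyson constant. Xu and Zhao \cite{xz} expressed $F((-s,s))$ through the Hamiltonian of a coupled Painlev\'e V system, and obtained \eqref{DKV} from the total integral of that Hamiltonian. The constants for the thinned process were found in \cite{dz,xzz0}.

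Less is known for several gaps. For the sine kernel, Widom \cite{w95} found the leading term, and Deift, Its and Zhou \cite{diz} described the oscillations by a Riemann theta function. In \cite{diz} the coefficient of $\ln s$ is a time average of theta quotients, the error $O(1/s)$ needs a Diophantine condition, and the constant is undetermined. Fahs and Krasovsky \cite{fk} completed the case of two intervals. In the footnote to their Remark 2 they proposed a formula for any number of intervals. Xu, Zhang and Zhao \cite{xzz} extended the results of \cite{diz} to the kernel \eqref{kernel}, with the origin inside a gap. They left open the constant for two or more intervals, and the value of the coefficient of $\ln s$ for three or more.

For Toeplitz determinants, the case of one arc is treated in \cite{w71,dkv}. Marchal \cite{mar} obtained the expansion for rotationally symmetric arcs and partial results for general ones. General multi-cut expansions are established in \cite{bg}, and the constant for multi-cut Hankel determinants with soft edges is computed in \cite{cfww}.

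In this paper we determine the asymptotics of both the Fredholm and the Toeplitz determinant, constants included, for any number of gaps and any position of the singularity.

\subsection{The phase function and the theta function}

Let $\Sigma=\bigcup_{j=0}^m\Sigma_j$ with $\Sigma_j=(a_j,b_j)$ and $a_0<b_0<\dots<a_m<b_m$. Denote by $\cP$ the set of endpoints, and put $\epsilon_{b_j}=1$, $\epsilon_{a_j}=-1$. There are three cases:
\[
\text{(I)}\ \ 0\in\Sigma,\qquad\text{(II)}\ \ 0\notin\overline\Sigma,\qquad\text{(III)}\ \ 0\in\cP .
\]
Two sets are of the same \emph{type} if they have the same $m$ and the origin has the same position relative to the ordered endpoints. The non-zero endpoints of the sets of one type range over an open convex cone.

Let $\cR(z)=\prod_{p\in\cP}(z-p)$, with $\sqrt{\cR(z)}\sim z^{m+1}$ analytic off $\overline\Sigma$. For a real function $v$ on $\Sigma$, set
\begin{equation}\label{gdef}
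g[v](z)=\frac{\sqrt{\cR(z)}}{\pi i}\sum_{j=0}^m\int_{a_j}^{b_j}\frac{\pi V_j[v]-v(x)}{\sqrt{\cR(x)}_+}\,\frac{dx}{x-z}.
\end{equation}
The real numbers $V_0[v],\dots,V_m[v]$ are fixed by the requirement $g[v](\infty)=0$. These $m+1$ linear conditions are uniquely solvable, since a non-zero polynomial of degree at most $m$ cannot have a zero in every $\Sigma_j$. Thus $g[v]$ is the only function that is analytic off $\overline\Sigma$, vanishes at infinity, grows at most like a power of the logarithm at $\cP\cup\{0\}$, and satisfies, for some constants $V_j[v]$,
\begin{equation}\label{gjump}
g[v]_++g[v]_-+2v=2\pi V_j[v]\quad\text{on }\Sigma_j .
\end{equation}
We put $V[v]=(V_j[v]-V_0[v])_{j=1}^m$. The relevant data are
\begin{equation}\label{vth}
\vartheta_0(x)=x,\qquad\vartheta_1(x)=-i\beta\ln|2x|-\frac{\pi\alpha}2\sgn x,\qquad\vartheta=\vartheta_0+\vartheta_1,
\end{equation}
and we define
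\begin{equation}\label{phidef}
g_0=g[\vartheta_0],\quad g_1=g[\vartheta_1],\quad g=g_0+g_1,\quad\phi_0=\vartheta_0+g_0,\quad\phi=\vartheta+g,\quad r_p=\big|\res_{z=p}\phi_0'(z)^2\big| .
\end{equation}
Then $\phi_0'=Q/\sqrt\cR$, where $Q$ is the monic polynomial of degree $m+1$ with $\int_{\Sigma_j}Q|\cR|^{-1/2}dx=0$ for all $j$. If a function $k$ satisfies $k(iy)=\mathrm{const}\cdot\ln(2y)+k^*+o(1)$ as $y\downarrow0$, we write
\begin{equation}
\Lambda(k)=\Im\big[(\alpha-\beta)k^*\big].
\end{equation}
This applies to $g_0$ and $g_1$, by Lemma \ref{lem:phase} below.

For $j=1,\dots,m$, let $u_j(z)=\int_{a_0}^z du_j$ be the Abelian integrals of the first kind of $\sqrt\cR$. They are normalized so that the counterclockwise period of $du_j$ around $\Sigma_k$ is $\delta_{jk}$, $1\le k\le m$. The period matrix $\tau_{jk}=2i\Im u_j|_{\Sigma_k}$ is symmetric and purely imaginary, with $\Im\tau>0$. By Poisson summation, the theta function
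\[
\Theta(x)=\sum_{l\in\mathbb Z^m}e^{\pi i\,l\cdot\tau l+2\pi i\,l\cdot x}
\]
is positive on $\mathbb R^m$. For $m=0$ we put $\Theta=1$. Finally, let
\begin{equation}\label{Cdef}
\mathcal C=\begin{cases}
\ln\dfrac{G(1+2\alpha)}{G(1+\alpha+\beta)G(1+\alpha-\beta)}&\text{in case (I)},\\[3mm]
(\alpha^2-\beta^2)\ln\phi_0'(0)&\text{in case (II)},\\[1mm]
\alpha^2\ln\dfrac{r_0}2+\ln\dfrac{(2\pi)^\alpha e^{\epsilon_0i\pi\alpha\beta/2}}{G(1+\alpha+\beta)G(1+\alpha-\beta)}&\text{in case (III)}.
\end{cases}
\end{equation}
In the last line, $r_0$ and $\epsilon_0$ are the values of $r_p$ and $\epsilon_p$ at the endpoint $p=0$.

\subsection{Large gap asymptotics on several intervals}

\begin{thm}\label{thm1}
Let $\alpha>-1/2$, $\beta\in i\mathbb R$, $m\ge0$, and let $\Sigma$ be any set as above. Then, as $s\to+\infty$,
\begin{align}\label{main}
\ln F(s\Sigma)={}&\mu_0s^2+2\Lambda(g_0)s+\Big(\varkappa-\frac{m+1}4\Big)\ln s+\ln\frac{\Theta(sV[\vartheta_0]+V[\vartheta_1])}{\Theta(0)}\nonumber\\
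&+\frac14\sum_{0\le j<k\le m}\ln\big[(a_k-a_j)(b_k-b_j)\big]-\frac18\sum_{p\in\cP}\ln|Q(p)|\nonumber\\
&+(m+1)c_0+\Lambda(g_1)+\mathcal C+O\Big(\frac1s\Big).
\end{align}
Here $\mu_0=\lim_{z\to\infty}zg_0(z)$, and $\varkappa$ equals $\beta^2-\alpha^2$, $0$ and $\alpha^2+\beta^2$ in cases {\rm(I)}, {\rm(II)} and {\rm(III)}, respectively. The error is uniform on compact families of sets of one type.
\end{thm}

For $\alpha=\beta=0$ we obtain the formula proposed in \cite{fk}.

\begin{cor}
For the sine kernel and any $m\ge0$, as $s\to+\infty$,
\begin{align*}
\ln F(s\Sigma)={}&\mu_0s^2-\frac{m+1}4\ln s+\ln\frac{\Theta(sV[\vartheta_0])}{\Theta(0)}+\frac14\sum_{j<k}\ln\big[(a_k-a_j)(b_k-b_j)\big]\\
&-\frac18\sum_{j=0}^m\ln|Q(a_j)Q(b_j)|+(m+1)c_0+O(1/s).
\end{align*}
\end{cor}

The determinant on $(0,s)$ is a Painlev\'e V tau-function \cite{bd}. Large gap asymptotics for it, without the value of the constant, are given in \cite{lv}. A related constant for Painlev\'e VI is conjectured in \cite{lis}. Case (III) with $m=0$ reads as follows.

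\begin{cor}
As $s\to+\infty$,
\[
\ln F((0,s))=-\frac{s^2}8+i\beta s+\Big(\alpha^2+\beta^2-\frac14\Big)\ln\frac s2+c_0+\ln\frac{2^{-2\alpha^2}(2\pi)^\alpha e^{-i\pi\alpha\beta}}{G(1+\alpha+\beta)G(1+\alpha-\beta)}+O\Big(\frac1s\Big).
\]
\end{cor}

\subsection{Toeplitz determinants on several arcs}

Fix $c\in\mathbb R$, and map the upper half-plane onto the unit disc by
\begin{equation}
\lambda(z)=\frac{1-z/\xi}{1-z/\bar\xi},\qquad\xi=\frac n{c-i}.
\end{equation}
Put $F_n(\Sigma)=D_n(\lambda(\Sigma))/D_n(\emptyset)$. For finite $n$ we replace \eqref{vth} by
\begin{equation}\label{vthn}
\vartheta_0(x)=\frac n{2i}\ln\lambda(x),\qquad\vartheta_1(x)=-i\beta\ln\Big(2n\sin\frac t2\Big)+\frac\alpha2(t-\pi),
\end{equation}
where $\lambda(x)=e^{it}$ with $0<t<2\pi$, and $\vartheta_0$ is continuous on $\mathbb R$ with $\vartheta_0(0)=0$. The definitions \eqref{phidef} and \eqref{Cdef} are kept. We regard \eqref{vth} and $F_\infty=F$ as the case $n=\infty$. Set
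\[
\mu=-\Im\big[(n+\alpha-\beta)g(\xi)\big]\quad(n<\infty),\qquad\mu=\lim_{z\to\infty}zg(z)\quad(n=\infty),
\]
and
\begin{align}
\cT(\Sigma)&=\mu+\Lambda(g)+\ln\frac{\Theta(V[\vartheta])}{\Theta(0)}+\frac18\sum_{p,q\in\cP,\ p<q}\epsilon_p\epsilon_q\ln|p-q|,\label{Tdef}\\
\cF_n(\Sigma)&=\cT(\Sigma)-\frac1{16}\sum_{p\in\cP}\ln r_p+(m+1)c_0+\mathcal C.\label{Fdef}
\end{align}

\begin{thm}\label{thm2}
Under the assumptions of Theorem \ref{thm1}, there is $s_0$ such that
\begin{equation}
\ln\frac{D_n(\lambda(s\Sigma))}{D_n(\emptyset)}=\cF_n(s\Sigma)+O\Big(\frac1s\Big),
\end{equation}
uniformly for $s_0\le s\le n$ and for $\Sigma$ in a compact family of sets of one type.
\end{thm}

The arcs $\lambda(n\Sigma)$ do not depend on $n$. Every finite union of arcs with disjoint closures, not dense in the circle, is of this form for suitable $c$ and $\Sigma$. So $s=n$ gives an extension of Widom's theorem \cite{w71} to several arcs and a Fisher--Hartwig weight. At the other end, we shall see that \eqref{main} is the statement $\ln F(s\Sigma)=\cF_\infty(s\Sigma)+O(1/s)$.

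\begin{rem}
The one-interval formula \eqref{DKV} is an input to the proof. We make no claim about regimes in which endpoints of $\Sigma$ merge with each other or with the origin as $s\to\infty$.
\end{rem}

Differentiating with respect to the endpoints, and fixing the constant by separating the gaps, are ideas of \cite{fk}. The outer parametrix is that of \cite{diz}, and Proposition \ref{prop:tau} adapts the tau-function formula of \cite{kk,dikz}. Differentiation in $\alpha$ and $\beta$ follows \cite{ilp,xz}. The step that handles arbitrary $m$ is Proposition \ref{prop:key}. It shows that the oscillatory correction to the differential identity is the derivative of an explicit function of size $O(1/s)$. Hence no averaging over a torus is needed, and no small divisors arise.

Section \ref{sec:model} sets up a Riemann--Hilbert (RH) problem common to all $n\le\infty$, together with the differential identity. Section \ref{sec:RH} contains the Deift--Zhou steepest descent analysis. In Section \ref{sec:int} we integrate the differential identity. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec:thm1} and \ref{sec:thm2}.

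\section{Model RH problem and the differential identity}\label{sec:model}

In Sections \ref{sec:model}--\ref{sec:int} we allow $n\in\mathbb N\cup\{\infty\}$, and write $V_j=V_j[\vartheta]$, $V=V[\vartheta]$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and
\[
L=I+\sigma_-=\mat1011,\quad U=I+\sigma_+=\mat1101,\quad\J=\mat0{-1}10,\quad\one=\begin{pmatrix}1\\1\end{pmatrix}.
\]
Taking another interval as the reference interval $\Sigma_0$ amounts to a unimodular change of the summation index in $\Theta$, so it does not change $\Theta(V)/\Theta(0)$. It follows that $F_n$ and $\cF_n$ are invariant under $(\Sigma,\beta,c)\mapsto(-\Sigma,-\beta,-c)$, which sends $g(z)$ to $-g(-z)$. In case (III) we may therefore assume that \emph{the origin is a right endpoint}.

\subsection{The problem without gaps}

Let $\Upsilon$ be the union of the rays from $0$ through $\xi$ and $\bar\xi$, with $\Upsilon=i\mathbb R$ if $n=\infty$. We continue $\vartheta$ from $\mathbb R_+$ and $\mathbb R_-$ to the right and left sectors of $\mathbb C\setminus\Upsilon$. Its derivative is rational:
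\begin{equation}\label{vthprime}
\vartheta'=1-\frac{i\beta}z\quad(n=\infty),\qquad\vartheta'=\frac{n+\alpha-\beta}{2i(z-\xi)}-\frac{n+\alpha+\beta}{2i(z-\bar\xi)}-\frac{i\beta}z\quad(n<\infty).
\end{equation}
Near the origin, \eqref{vthn} and \eqref{vth} differ by analytic functions. There the left branch of $\vartheta$ exceeds the right branch by $\pi(\alpha\mp\beta)$ for $\pm\Im z>0$.

We call a matrix function $M$ with $\det M=1$ \emph{admissible} if $M=O(|z|^{-|\alpha|}\ln^2|z|)$ and $M\one=O(|z|^\alpha)$ as $z\to0$. If $M_1$ and $M_2$ are admissible, then
\begin{equation}\label{adm}
M_1M_2^{-1}=(M_1L)(M_2L)^{-1}=O(|z|^{\alpha-|\alpha|}\ln^2|z|)=o(1/|z|).
\end{equation}
So an isolated singularity of $M_1M_2^{-1}$ at $0$ is removable.

\begin{lem}\label{lem:bare}
There is a matrix function $\Phi=\Phi_n$, analytic off $\Upsilon$ with $\det\Phi=1$, such that:
\begin{description}
\item[\rm(a)] The vector $f=\Phi\one$ equals $\chi^{1/2}|2x|^\alpha\hat f(x)$ on $\mathbb R$, with $\hat f$ analytic near $\mathbb R$. Moreover $F_n(\Sigma)=\det(I-K)_{L^2(\Sigma)}$, where $K(x,y)=\det(f(y),f(x))/(2\pi i(x-y))$.
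\item[\rm(b)] $\Phi Le^{i\vartheta\sigma_3}$ is analytic for $\Im z>0$, and $\Phi Ue^{i\vartheta\sigma_3}$ is analytic for $\Im z<0$.
\item[\rm(c)] $\Phi e^{i\vartheta\sigma_3}=I+O(1/z)$ as $z\to\infty$.
\item[\rm(d)] $\Phi$ is admissible. In each sector there is a constant vector $\mathbf e$, not parallel to $\one$, with $\Phi\mathbf e=O(|z|^{-\alpha}\ln|z|)$ as $z\to0$.
\end{description}
\end{lem}

\begin{proof}
Let $n=\infty$ and $f=(\Gamma_-\overline A,\Gamma_+A)^T$, so that $K=K^{(\alpha,\beta)}$. The contiguous relations for ${}_1F_1$ give
\begin{equation}\label{bareODE}
f'=\Big(-i\sigma_3+\frac{A_*}z\Big)f,\qquad A_*+\alpha I=\begin{pmatrix}\Gamma_-\\\Gamma_+\end{pmatrix}\Big(\frac{\alpha-\beta}{\Gamma_-},\ \frac{\alpha+\beta}{\Gamma_+}\Big).
\end{equation}
In each half-plane $\pm\Re z>0$, let $\Phi$ be the canonical fundamental solution
\begin{equation}\label{Phiinf}
\Phi(z)=\big(I+\Phi^{(1)}/z+O(z^{-2})\big)e^{-i\vartheta\sigma_3},\qquad2i\Phi^{(1)}_{11}=\alpha^2-\beta^2 .
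\end{equation}
The expansion holds in closed subsectors of $|\arg(\pm z)|<\pi$. By \cite[\S13.7]{dlmf}, $f=(e^{-i\vartheta},e^{i\vartheta})^T+O(1/x)$ as $x\to\pm\infty$. Hence $f=\Phi\one$. The first column of $\Phi Le^{i\vartheta\sigma_3}$ is $(-2iz)^{\alpha+\beta}e^{iz}\hat f(z)$. The second column has no jump on $i\mathbb R_+$, because the recessive solution is unique up to a factor and \eqref{Phiinf} fixes that factor. The lower half-plane is treated in the same way. Property (d) is the Frobenius theory of \eqref{bareODE}, whose exponents at $0$ are $\pm\alpha$.

Let $n<\infty$. Denote by $\mathsf Y(\lambda)$ the solution of the RH problem for the polynomials orthogonal with respect to $w$ \cite{bdj}. Thus $\mathsf Y_+=\mathsf Y_-(I+\lambda^{-n}w\sigma_+)$ on the counterclockwise unit circle, and $\mathsf Y\lambda^{-n\sigma_3}\to I$ at infinity. With $d_\pm=(1-\lambda^{\pm1})^{\alpha\pm\beta}$ we have $w=d_+d_-$ and $e^{2i\vartheta}=n^{2\beta}\lambda^nd_+/d_-$. Define $\Phi$ by
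\begin{equation}\label{Phin}
\Phi Le^{i\vartheta\sigma_3}=C\,\mathsf Y\,(n^\beta d_+)^{\sigma_3}\ \ (\Im z>0),\qquad
\Phi Ue^{i\vartheta\sigma_3}=C\,\mathsf Y\,(n^{-\beta}\lambda^{-n}d_-)^{\sigma_3}\J^{-1}\ \ (\Im z<0).
\end{equation}
Since $UL^{-1}U=\J^{-1}$, the two definitions agree on the real axis. We choose the constant matrix $C$ so that (c) holds. Property (b) is immediate. If $\mathsf y$ is the first column of $\mathsf Y$, then $f=C\mathsf y\,e^{-i\vartheta_0}w^{1/2}$. The Christoffel--Darboux kernel of $w$ is $\lambda_2^{1-n}\det(\mathsf y(\lambda_2),\mathsf y(\lambda_1))/(\lambda_1-\lambda_2)$. Since $\sqrt{d\lambda_1d\lambda_2}/(\lambda_1-\lambda_2)$ is M\"obius invariant, (a) follows. The second column of $\mathsf Y$ is $O((1+|z|^{2\alpha})\ln|z|)$, so $\Phi_n$ is admissible. By (b), $\Phi_n$ and $\Phi_\infty$ have the same jumps near $0$, once the two branches of $\Phi_\infty$ are continued up to $\Upsilon$. By \eqref{adm}, $\Phi_n\Phi_\infty^{-1}$ is analytic at $0$. This gives (d).
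\end{proof}

\subsection{The problem with gaps}

We have $F_n(\Sigma)>0$. For finite $n$ this is clear. For $n=\infty$, the operator $K$ is a positive contraction on $L^2(\mathbb R)$. An eigenfunction on $\Sigma$ with eigenvalue $1$, extended by zero, would be an eigenfunction on $\mathbb R$. It would then be $\chi^{1/2}|x|^\alpha$ times an entire function, which is impossible.

Let $\psi=(I-K)^{-1}f$ on $\Sigma$. It has the form $\chi^{1/2}|2x|^\alpha\hat\psi$ with $\hat\psi$ analytic near $\mathbb R$. Put
\begin{equation}\label{Xdef}
X(z)=I-\frac1{2\pi i}\int_\Sigma\frac{\psi(x)\,(-f_2(x),f_1(x))}{x-z}\,dx,\qquad Y=X\Phi .
\end{equation}
By the theory of integrable operators \cite{iiks}, \cite[Section 2]{diz}, we have $\det X=1$, $Xf=\psi$ and $X_+=X_-(I-f(-f_2,f_1))$. The resolvent kernel is $\det(\psi(y),\psi(x))/(2\pi i(x-y))$. Note that $(-f_2,f_1)=(-1,1)\Phi^{-1}$, and that $X=O((1+|z|^{2\alpha})\ln|z|)$ at the origin. Together with Lemma \ref{lem:bare}, this gives the following properties.

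\subsubsection*{RH problem for $Y$}
\begin{description}
\item[\rm(a)] $Y$ is analytic off $\overline\Sigma\cup\Upsilon$. The functions $YLe^{i\vartheta\sigma_3}$ and $YUe^{i\vartheta\sigma_3}$ are analytic in the upper and lower half-plane, respectively.
\item[\rm(b)] $Y_+L=Y_-U\J$ on $\Sigma\setminus\{0\}$.
\item[\rm(c)] $Ye^{i\vartheta\sigma_3}=I+Y_1/z+O(z^{-2})$ as $z\to\infty$.
\item[\rm(d)] $Y$ is admissible at $0$, and $Y=O(\ln|z-p|)$ at the endpoints $p\ne0$.
\end{description}

Following \cite{jmu}, for a matrix function $M$ we put $H_p[M]=\frac12\res_{z=p}\tr(M'M^{-1})^2$.

\begin{prop}\label{prop:diff}
For every endpoint $p\ne0$ we have $\partial_p\ln F_n(\Sigma)=H_p[Y]$.
\end{prop}

\begin{proof}
The jump of $YL$ on $\Sigma$ is $L^{-1}U\J=I-\sigma_+$. So, near $p$,
\begin{equation}\label{Yloc}
YL=M(z)\Big(I-\frac{\epsilon_p}{2\pi i}\ln\big(\epsilon_p(z-p)\big)\sigma_+\Big),
\end{equation}
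where $M$ is analytic with first column $\psi$. Hence $H_p[Y]=-\frac{\epsilon_p}{2\pi i}(M^{-1}M')_{21}(p)=-\frac{\epsilon_p}{2\pi i}\det(\psi,\psi')(p)$. This is $-\epsilon_p$ times the resolvent kernel at $(p,p)$, which equals $\partial_p\ln F_n$.
\end{proof}

\section{Asymptotics of the RH problem for $Y$}\label{sec:RH}

In this section and the next, $\Sigma$ denotes the dilation by $s$ of a set from a compact family of one type, with $s_0\le s\le n$. All the objects defined above refer to this dilated set. In the variable $z/s$, the functions $\vartheta_0/s$, $\vartheta_1+i\beta\ln s$, $g_0/s$ and $g_1$ depend on $s$ and $n$ only through $s/n\in[0,1]$, and they do so smoothly. The numbers $V_j$ and $i\beta\ln s$ are real. The estimates below are therefore uniform by compactness. They are also locally uniform in $\alpha$ and $\beta$.

\subsection{The phase function}

\begin{lem}\label{lem:phase}
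{\rm(i)} We have $\Im g_0>0$ in the upper half-plane and on the upper side of $\Sigma$. All $r_p$ are positive, and $\phi_0'(0)>0$ in case {\rm(II)}.

{\rm(ii)} In case {\rm(I)}, $g(z)-i(\alpha+\beta)\ln(-2iz)$ extends analytically from $\Im z>0$ to a neighborhood of $0$.

{\rm(iii)} If $0=b_j$, the continuation of $\phi$ from the right sector to a slit neighborhood of $0$ is $\pi V_j-\pi\alpha+z^{1/2}k(z)$, with $k$ analytic.
\end{lem}

\begin{proof}
The function $\Im g_0$ is harmonic in the upper half-plane and vanishes on $(\mathbb R\cup\{\infty\})\setminus\Sigma$. On $\Sigma$ its inward normal derivative is $-\vartheta_0'<0$, so its minimum is not attained there. This proves the positivity. Since $\Im\vartheta_0>0$ in the upper half-plane, we also get $\phi_0'(0)>0$ in case (II). By \eqref{gjump}, $\phi_0'\sqrt\cR/\vartheta_0'$ is a non-zero polynomial of degree at most $m+1$. Rolle's theorem, applied to $\Im g_{0+}$, gives it a zero in each $\Sigma_j$. So it does not vanish on $\cP$, and $r_p>0$.

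For (ii), let $g_*=i(\alpha+\beta)\ln(-2iz)$ for $\Im z>0$, and $g_*(\bar z)=\overline{g_*(z)}$. For (iii), let $g_*=i\beta\ln(2z)-\pi\alpha/2$. In both cases $\vartheta+\Re g_*$ agrees, on $\Sigma_j$ near $0$, with a function $k_0$ analytic at $0$. Then $g-g_*+k_0-\pi V_j$ has opposite boundary values on $\Sigma_j$ and grows at most like a power of the logarithm. Both claims follow.
\end{proof}

\subsection{Outer parametrix}

\subsubsection*{RH problem for $N$}
\begin{description}
\item[\rm(a)] $N$ is analytic off $\overline\Sigma$, and $N=O(|z-p|^{-1/4})$ at each $p\in\cP$.
\item[\rm(b)] $N_+=N_-e^{-\pi iV_j\sigma_3}\J e^{\pi iV_j\sigma_3}$ on $\Sigma_j$.
\item[\rm(c)] $N(\infty)=I$.
\end{description}

Conjugation by $e^{\pi iV_0\sigma_3}$ reduces the problem to the case $V_0=0$. Let $u=(u_1,\dots,u_m)$ and
\[
\gamma(z)=\prod_{j=0}^m\Big(\frac{z-b_j}{z-a_j}\Big)^{1/4},\qquad\rho=\frac{\gamma(z)}{\gamma(y)},\qquad\Xi(x)=\frac{\Theta(0)\Theta(x-V)}{\Theta(V)\Theta(x)} .
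\]

\begin{lem}\label{lem:N}
The solution $N$ exists for all real $V_0,\dots,V_m$ and is smooth in them. If $V_0=0$, then for $y=\infty$, and for every $y\notin\overline\Sigma$ with $\gamma'(y)\ne0$,
\begin{equation}\label{Nform}
N(y)^{-1}N(z)=\frac12\mat{(\rho+\rho^{-1})\,\Xi(u(z)-u(y))}{i(\rho-\rho^{-1})\,\Xi(-u(z)-u(y))}{-i(\rho-\rho^{-1})\,\Xi(u(z)+u(y))}{(\rho+\rho^{-1})\,\Xi(u(y)-u(z))}.
\end{equation}
\end{lem}

\begin{proof}
On $\Sigma_k$ we have $\gamma_+=i\gamma_-$. Modulo $\mathbb Z^m$, the sum $u_++u_-$ is the $k$th column of $\tau$, and it is $0$ for $k=0$. So the right side of \eqref{Nform} has the required jumps.

The function $\gamma^2$ is meromorphic of degree $m+1$ on the surface of $\sqrt\cR$, with poles at the $a_j$. Consider the solutions of $\gamma^2=-\gamma^2(y)$, and remove the point over $y$ on the second sheet. By Abel's theorem, the remaining divisor has image $u(y)+\sum_{j\ge1}u(a_j)$. The half-period $\sum_{j\ge1}u(a_j)$ is the vector of Riemann constants \cite[VII.1]{fkra}. Since $\Theta(0)\ne0$, Riemann's theorem shows that this divisor is the zero divisor of $\Theta(u(\cdot)-u(y))$. Hence the factors $\rho\pm\rho^{-1}$ cancel all poles, and the right side of \eqref{Nform} equals $I$ at $z=y$. Taking $y=\infty$ gives existence. Liouville's theorem then gives \eqref{Nform} for the other $y$.
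\end{proof}

The outer parametrix is
\begin{equation}
P=Ne^{-i\phi\sigma_3}.
\end{equation}
By \eqref{gjump}, $P_+=P_-\J$ on $\Sigma$. Its jumps on $\Upsilon$ are piecewise constant and do not depend on $\Sigma$.

\subsection{Local parametrices}

We use the Bessel model of \cite{kmvv} in the following form. For $\eta=\zeta^{1/2}$, $|\arg\zeta|<\pi$, let
\begin{align*}
B_\nu(\zeta)&=\frac{\sqrt\pi}2\mat{H^{(2)}_\nu(\eta)}{H^{(1)}_\nu(\eta)}{-i\eta H^{(2)\prime}_\nu(\eta)}{-i\eta H^{(1)\prime}_\nu(\eta)},\\
B^0_\nu(\zeta)&=\frac{\eta^{-\sigma_3/2}}{\sqrt2}\mat11{-1}1e^{-i(\eta-\frac{\pi\nu}2-\frac\pi4)\sigma_3}.
\end{align*}
Both have determinant $1$, and $B_{2\alpha}$ is admissible. By \cite[\S\S10.11, 10.17]{dlmf}, on the negative axis
\begin{equation}\label{Bjump}
B_{\nu+}L=B_{\nu-}U\J e^{\pi i\nu\sigma_3},\qquad B^0_{\nu+}=B^0_{\nu-}\J e^{\pi i\nu\sigma_3},
\end{equation}
and, as $\zeta\to\infty$,
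\begin{equation}\label{Basy}
B_\nu(B^0_\nu)^{-1}=I+\hat\Delta_\nu+\eta^{-\sigma_3/2}O(\zeta^{-1})\eta^{\sigma_3/2},\qquad\hat\Delta_\nu=\frac i8\mat0{(4\nu^2-1)/\zeta}{4\nu^2+3}0 .
\end{equation}

For $q\in\cP\cup\{0\}$, let $\D_q$ be the disc $|z-q|<\delta s$, with $\delta$ small and fixed. Its boundary is oriented counterclockwise. Let $\cQ=\cP\cup\{0\}$ in case (II), and $\cQ=\cP$ otherwise. To each $q\in\cQ$ we attach a map $\zeta_q$, conformal in $\D_q$ by Lemma \ref{lem:phase}, and three model functions:
\[
\begin{array}{l|l|l}
q&\zeta_q(z)&(\Psi_q,\ \Psi_q^0,\ \Delta^0_q)\\\hline
b_j&(\phi_0(z)-\phi_0(q))^2&(B_\nu,\ B_\nu^0,\ \hat\Delta_\nu)\\
a_j&(\phi_0(z)-\phi_0(q))^2&(\sigma_1B_\nu\sigma_1,\ \sigma_1B_\nu^0\sigma_1,\ \sigma_1\hat\Delta_\nu\sigma_1)\\
0,\ \text{case (II)}&\phi_0(z)-\phi_0(0)&(\Phi_\infty,\ e^{-i\vartheta\sigma_3},\ \Phi^{(1)}/\zeta)
\end{array}
\]
Here $\nu=2\alpha$ if the endpoint is the origin, and $\nu=0$ otherwise. In the last row $\vartheta$ is the function \eqref{vth}, and the branches are continued from the real axis up to $\zeta_0(\Upsilon)$.

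In case (III), inside $\D_0$, the symbols $Y$ and $P$ stand for their continuations from the right sector to $\D_0\setminus\overline\Sigma$. Because the branches of $\vartheta$ differ by $\pi(\alpha\mp\beta)$, these continuations have exactly the jumps \eqref{Bjump} with $\nu=2\alpha$.

In $\D_q$, $q\in\cQ$, define
\begin{equation}\label{local}
E_q=P\,\Psi_q^0(\zeta_q)^{-1},\qquad P_q=E_q\Psi_q(\zeta_q),\qquad\Delta=E_q\Delta^0_q(\zeta_q)E_q^{-1}.
\end{equation}
The function $E_q$ has no jumps and is $O(|z-q|^{-1/2})$, so it is analytic. Thus $\Delta$ is meromorphic. The large exponentials cancel in $E_q$. Hence $E_qs^{-\epsilon_q\sigma_3/2}$ is bounded at an endpoint, and $E_0$ is bounded in case (II). From \eqref{Phiinf} and \eqref{Basy},
\begin{equation}\label{match}
J_q:=P_qP^{-1}=I+\Delta+O(s^{-2}),\qquad\Delta=O(s^{-1})\qquad\text{on }\partial\D_q .
\end{equation}
These estimates may be differentiated in $z$, and each derivative gains a factor $1/s$.

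\subsection{Final transformation}

Let $R=YP^{-1}$ outside the discs, and $R=YP_q^{-1}$ in $\D_q$, $q\in\cQ$. In case (I), let $R=YLP^{-1}$ in the upper half of $\D_0$ and $R=YUP^{-1}$ in the lower half.

Inside the discs $R$ has no jumps. Its singularities at the centers are removable, by condition (d) for $Y$ and \eqref{adm}. In case (I) we use here that $PL^{-1}$ and $PU^{-1}$ are admissible in their half-discs, by Lemma \ref{lem:phase}(ii).

On $\Sigma$, outside the discs, the jump of $R$ is $I+2e^{-2i\phi_-}N_-\sigma_+N_-^{-1}$. Apart from the $J_q$, all other jumps are products of boundary values of
\[
(I+e^{2i\phi}N\sigma_-N^{-1})^{\pm1}\quad(\Im z>0),\qquad(I+e^{-2i\phi}N\sigma_+N^{-1})^{\pm1}\quad(\Im z<0).
\]
They occur on the segments from $\partial\D_0$ to $\xi$ and $\bar\xi$, which are rays if $n=\infty$. They also occur on $\partial\D_0$ in case (I), and on the part of $\partial\D_0$ in the left sector in case (III). On the upper segment $|e^{2i\vartheta}|=O(e^{-\delta'|z|})$ for some $\delta'>0$; for finite $n$ this follows from $|e^{2i\vartheta}|=O(|\lambda|^{n+\alpha})$. By Lemma \ref{lem:phase}(i), all these jumps differ from $I$ by an exponentially small amount, in $L^1$ and in $L^\infty$.

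In the variable $z/s$ this is a small-norm problem \cite{dkmvz}. Hence $R=I+O(1/s)$ uniformly, and
\begin{equation}\label{Rexp}
R(z)=I-\sum_{q\in\cQ}\frac1{2\pi i}\oint_{\partial\D_q}\frac{\Delta(x)}{x-z}\,dx+O(s^{-2})
\end{equation}
for $z$ within $\delta s/2$ of $\cQ$. For finite $n$, \eqref{Rexp} also holds at $\xi$ and $\bar\xi$, where the jump tends to $I$ to order $n+\alpha$.

\section{Integration of the differential identity}\label{sec:int}

In this section $p\ne0$ is an endpoint, and a dot denotes $\partial_p$.

\subsection{The tau-function of the outer parametrix}

\begin{lem}\label{lem:bil}
Let $k$ be analytic in $\mathbb C\setminus\overline\Sigma$, with $k(\bar z)=\overline{k(z)}$ and with $k_++k_-=2k_j$ constant on each $\Sigma_j$. Suppose that $k$ is bounded near $\overline\Sigma$, except for inverse square roots at non-zero endpoints. Then
\begin{equation}\label{bil}
\frac1{2\pi i}\oint k\phi'\,dz=\sum_{j=0}^m\ \sum_{q\in\{a_j,b_j\}}\res_{z=q}(k-k_j)\phi'-\Lambda(k),
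\end{equation}
where the contour surrounds $\overline\Sigma\cup\{0\}$, but not $\xi$ and $\bar\xi$.
\end{lem}

\begin{proof}
Split the contour into loops around the $\overline{\Sigma_j}$ and, in case (II), around $0$. The product $(k-k_j)\phi'$ is meromorphic near $\overline{\Sigma_j}$. By \eqref{vthprime}, $\frac1{2\pi i}\oint\phi'dz$ is $-i\beta$ for the loop that surrounds $0$, and zero for the others. In cases (II) and (III), $k(0)$ is real and the origin contributes $-i\beta k(0)=-\Lambda(k)$. In case (I), $\phi'\sim i\alpha/z$ from above, by Lemma \ref{lem:phase}(ii). The contribution is then $i\alpha(k(i0)-k_j)-i\beta k_j$ with $k_j=\Re k(i0)$, and this is again $-\Lambda(k)$.
\end{proof}

\begin{prop}\label{prop:tau}
We have $H_p[P]=\partial_p\cT$.
\end{prop}

\begin{proof}
First,
\begin{equation}\label{three}
\tfrac12\tr(P'P^{-1})^2=-\phi'^2-i\phi'\tr(\sigma_3N^{-1}N')+\tfrac12\tr(N^{-1}N')^2 .
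\end{equation}
Expand the diagonal of \eqref{Nform} at $z=y$, and use $\tr N^{-1}N''=\tr(N^{-1}N')^2$. With subscripts on $\Theta$ denoting partial derivatives, we get
\begin{align}
\tr(\sigma_3N^{-1}N')&=-2\sum_k\frac{\Theta_k(V)}{\Theta(V)}u_k',\label{N1}\\
\tfrac12\tr(N^{-1}N')^2&=\Big(\frac{\gamma'}\gamma\Big)^2+\sum_{j,k}\Big(\frac{\Theta_{jk}(V)}{\Theta(V)}-\frac{\Theta_{jk}(0)}{\Theta(0)}\Big)u_j'u_k' .\label{N2}
\end{align}

The function $\dot g$ satisfies $\dot g_++\dot g_-=2\pi\dot V_j$ on $\Sigma_j$. It is bounded except at $p$, where $\dot g+\phi'$ is bounded. Take $k=\dot g$ in \eqref{bil}. By \eqref{vthprime}, the residues outside the contour show that the left side is $\dot\mu$. Hence
\begin{equation}\label{v1}
-\res_p\phi'^2=\partial_p\big(\mu+\Lambda(g)\big).
\end{equation}
The integrals of $\dot g\,u_k'$ and $\dot u_ju_k'$ over a large circle vanish. Splitting them into loops in the same way gives
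\begin{equation}\label{v2}
\dot V_k-\dot V_0=2i\res_p\phi'u_k',\qquad\dot\tau_{jk}=4\pi i\res_pu_j'u_k' ,
\end{equation}
the second identity being Rauch's formula. At a fixed argument, the heat equation gives $\partial_p\Theta=\frac1{4\pi i}\sum_{j,k}\Theta_{jk}\dot\tau_{jk}$. So the theta terms in \eqref{three} have total residue $\partial_p\ln(\Theta(V)/\Theta(0))$ at $p$. Finally,
\[
\res_p(\gamma'/\gamma)^2=\frac18\sum_{q\ne p}\frac{\epsilon_p\epsilon_q}{p-q}.
\]
Adding these contributions to \eqref{v1} proves the proposition.
\end{proof}

\subsection{The correction is a total derivative}

Put $\kappa_q=\nu^2/4-1/16$ at an endpoint $q$, and $\kappa_0=\alpha^2-\beta^2$ in case (II). Define
\begin{equation}
h=\sum_{q\in\cQ}\res_{z=q}\tr\big(E_q'E_q^{-1}\Delta\big).
\end{equation}
On $\partial\D_q$ both $E_q'E_q^{-1}$ and $\Delta$ are $O(1/s)$. Hence $h=O(1/s)$.

\begin{prop}\label{prop:key}
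We have
\begin{equation}\label{key}
H_p[Y]=H_p[P]+\partial_p\Big(\sum_{q\in\cQ}\kappa_q\ln|\zeta_q'(q)|-h\Big)+O(s^{-2}).
\end{equation}
\end{prop}

\begin{proof}
Let $\cA=P'P^{-1}$, $\cB=\dot PP^{-1}$, $\cL_q=P_q'P_q^{-1}$ and $Z_q=\dot\zeta_q/\zeta_q'$. The function $Z_q$ is analytic and $O(1)$ in $\D_q$. Differentiating $\zeta_q(q)=0$ and $\zeta_q'(q)$ with respect to $p$ gives
\begin{equation}\label{Z}
Z_q(q)=-\delta_{pq},\qquad Z_q'(q)=\partial_p\ln|\zeta_q'(q)| .
\end{equation}
By \eqref{local}, $\cA$ and $\cL_q$ are meromorphic in $\D_q$ with at most a simple pole at $q$. At an endpoint their residues have eigenvalues $\pm\frac14$ and $\pm\frac\nu2$. At the origin in case (II) the eigenvalues are $\pm\beta$ and $\pm\alpha$. So $\kappa_q$ is the coefficient of $(z-q)^{-2}$ in $\frac12\tr\cL_q^2-\frac12\tr\cA^2$.

Let $\cA_p=\res_p\cA$. On the circles $\cA=O(1)$, so $\cA_p=O(s)$. The function $\cB=\dot NN^{-1}-i\dot gN\sigma_3N^{-1}$ has no jumps, vanishes at infinity, and is bounded away from $\cQ$. In $\D_q$ it equals $\dot E_qE_q^{-1}+Z_q(\cA-E_q'E_q^{-1})$. Therefore
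\begin{equation}\label{B}
\cB=-\frac{\cA_p}{z-p}.
\end{equation}

\emph{Step 1: an exact formula for $\dot h$.} By \eqref{local},
\[
\tr(\cA\Delta)=\tr(E_q'E_q^{-1}\Delta)+\zeta_q'\,\tr\big((\Psi^0_q)'(\Psi_q^0)^{-1}\Delta^0_q\big)(\zeta_q).
\]
The residue of the last term does not depend on $\Sigma$. So $\dot h=\sum_q\res_q\partial_p\tr(\cA\Delta)$. Now $\Delta=PW_q(\zeta_q)P^{-1}$, where $W_q=(\Psi_q^0)^{-1}\Delta^0_q\Psi_q^0$ does not depend on $\Sigma$. It follows that
\[
\dot\Delta=[\cB,\Delta]+Z_q\big(\Delta'-[\cA,\Delta]\big).
\]
We also have $\dot\cA=\cB'+[\cB,\cA]$. The commutators cancel under the trace, and we obtain
\begin{equation}\label{hdot}
\dot h=\sum_{q\in\cQ}\res_q\tr(\cB'\Delta)+\sum_{q\in\cQ}\res_qZ_q\tr(\cA\Delta').
\end{equation}

\emph{Step 2: the second sum.} By \eqref{match}, on $\partial\D_q$,
\begin{equation}\label{Lq}
J_q^{-1}\cL_qJ_q=\cA+J_q^{-1}J_q'=\cA+\Delta'+O(s^{-3}),\qquad\Delta'=O(s^{-2}).
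\end{equation}
Hence $\tr(\cA\Delta')=\frac12\tr\cL_q^2-\frac12\tr\cA^2+O(s^{-3})$. Multiply by $Z_q$, integrate over $\partial\D_q$, and use \eqref{Z}. The second sum in \eqref{hdot} is then
\begin{equation}\label{second}
\sum_{q\in\cQ}\kappa_q\,\partial_p\ln|\zeta_q'(q)|-H_p[P_p]+H_p[P]+O(s^{-2}).
\end{equation}

\emph{Step 3: the first sum.} By \eqref{B} and the derivative of \eqref{Rexp}, the first sum in \eqref{hdot} is $-\tr(\cA_pR'(p))+O(s^{-2})$. On the other hand, $Y=RP_p$ in $\D_p$, so
\[
H_p[Y]-H_p[P_p]=\tr\big(R(p)^{-1}R'(p)\res_p\cL_p\big).
\]
By \eqref{Lq}, $\cL_p=\cA+O(1/s)$ on the circle, and so $\res_p\cL_p=\cA_p+O(1)$. Also $R(p)=I+O(s^{-1})$ and $R'(p)=O(s^{-2})$. Thus the first sum equals $H_p[P_p]-H_p[Y]+O(s^{-2})$. Adding \eqref{second} gives \eqref{key}.
\end{proof}

Put $\cE_n=\ln F_n-\cF_n$. At an endpoint $|\zeta_q'(q)|=4r_q$, and in case (II) $\zeta_0'(0)=\phi_0'(0)$. So, on the sets of one type,
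\begin{equation}\label{Eform}
\cE_n=\ln F_n-\cT-\sum_{q\in\cQ}\kappa_q\ln|\zeta_q'(q)|+\mathrm{const}.
\end{equation}
Propositions \ref{prop:diff}--\ref{prop:key} give $\partial_p(\cE_n+h)=O(s^{-2})$ for every endpoint $p\ne0$. We now return to the notation in which $\Sigma$ is not dilated. Integrate first along the segment from $s\Sigma$ to $s\Sigma'$, and then along the ray from $s\Sigma'$ to $s'\Sigma'$. Since $h=O(1/s)$, we obtain the following.

\begin{prop}\label{prop:osc}
Uniformly for $\Sigma,\Sigma'$ in a compact family of one type and for $s_0\le s\le s'\le n$,
\[
\cE_n(s\Sigma)-\cE_n(s'\Sigma')=O(1/s).
\]
\end{prop}

\section{Proof of Theorem \ref{thm1}}\label{sec:thm1}

In this section $n=\infty$ and $\cE=\cE_\infty$. We first check that $\cF_\infty(s\Sigma)$ is the right side of \eqref{main} without its error term. For the set $s\Sigma$, the function $g$ is $sg_0(z/s)+g_1(z/s)$, the vector $V$ is $sV[\vartheta_0]+V[\vartheta_1]$, and each $r_p$ is multiplied by $s$. Lemma \ref{lem:bil} with $k=\phi_0$ gives $\lim zg_1(z)=\Lambda(g_0)$. By Lemma \ref{lem:phase}, the coefficient of $\ln(2y)$ in $g_1(iy)$ is $i(\alpha+\beta)$, $0$ and $i\beta$ in the three cases. So the dilation adds $(\beta^2-\alpha^2)\ln s$, $0$ and $\beta^2\ln s$ to $\Lambda(g_1)$. It remains to insert $r_p=Q(p)^2/|\cR'(p)|$ and $\sum_{p<q}\epsilon_p\epsilon_q=-(m+1)$ into \eqref{Fdef}.

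By Proposition \ref{prop:osc}, $\cE(s\Sigma)=\cE^*+O(1/s)$, where $\cE^*$ depends only on the type and on $\alpha,\beta$. We must show that $\cE^*=0$.

For $\Sigma=(-1,1)$ we have $g_0=\sqrt{z^2-1}-z$ and
\[
\phi'-\phi_0'=\frac{-i\beta-\alpha/z}{\sqrt{z^2-1}} .
\]
These give $\mu_0=-\frac12$, $\Lambda(g_0)=\alpha$ and $\Lambda(g_1)=-2\alpha^2\ln2$. So \eqref{DKV} says that $\cE^*=0$ for this type. We treat $\Sigma=(-1,0)$ next, and then reduce the general case to these two.

\subsection{One gap ending at the singularity}

Let $\Sigma=(a,0)$ with $a=-\ell$. Put $\varphi(z)=\ln\big((2z+\ell+2\sqrt{z(z+\ell)})/\ell\big)$. In the right sector,
\begin{equation}\label{onephi}
\phi=\pi V_0-\pi\alpha+\sqrt{z(z+\ell)}-i\beta\varphi,\qquad\pi V_0=-\frac\ell2-i\beta\ln\frac\ell2+\frac{\pi\alpha}2 .
\end{equation}
Hence $\mu=-\ell^2/8-i\beta\ell/2$, $\Lambda(g)=i\pi\beta V_0$ and $r_p=\ell/4$. So
\begin{equation}\label{oneF}
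\cF_\infty=-\frac{\ell^2}8-i\beta\ell+\Big(\beta^2-\frac14\Big)\ln\frac\ell2+\alpha^2\ln\frac\ell8+i\pi\alpha\beta+c_0+\ln\frac{(2\pi)^\alpha}{G(1+\alpha+\beta)G(1+\alpha-\beta)}.
\end{equation}
At $\alpha=\beta=0$ we have $\cE^*=0$, by \eqref{DKV} and translation invariance. Let $\dd$ denote the differential in $(\alpha,\beta)$. It suffices to prove that $\dd\cE\to0$ as $\ell\to\infty$, locally uniformly in the parameters.

\emph{Step 1: a differential identity.} The jumps of $Y$ are constant. Near $a$ it has the form \eqref{Yloc}, and near $0$ it is an analytic matrix times $B_{2\alpha}(z)$. Hence it satisfies the Lax pair
\[
Y'Y^{-1}=-i\sigma_3+\frac{A_0}z+\frac{A_a}{z-a},\qquad\partial_aY\,Y^{-1}=-\frac{A_a}{z-a},\qquad A_0+A_a=-\beta\sigma_3-i[Y_1,\sigma_3].
\]
The residue of $B_{2\alpha}'B_{2\alpha}^{-1}$ at $0$, increased by $\alpha I$, is $(1,-2i\alpha)^T(\alpha,i/2)$. Moreover
\begin{equation}\label{Bzero}
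B_{2\alpha}(\zeta)\one=\frac{\sqrt\pi\,(\zeta/4)^\alpha}{\Gamma(1+2\alpha)}\Big[\begin{pmatrix}1\\-2i\alpha\end{pmatrix}+O(\zeta)\Big].
\end{equation}
So, with the non-zero vectors $\bv_q=\hat\psi(q)$, we can write $A_0+\alpha I=\bv_0\bw_0^T$ and $A_a=\bv_a\bw_a^T$. Define
\[
\omega=\omega_0+\omega_a+2i\,\dd(Y_1)_{11},\qquad\omega_q=\bw_q^T\dd\bv_q .
\]
The Lax pair gives $\partial_aY_1=-A_a$, $\partial_a\bv_q=M_q\bv_q$ and $\partial_a\bw_q^T=-\bw_q^TM_q$. Here $M_0=A_a/a$ and $M_a=-i\sigma_3+(A_0-\alpha I)/a$. Thus $\partial_a\omega_q=\bw_q^T(\dd M_q)\bv_q$, and by Proposition \ref{prop:diff},
\begin{equation}\label{omegaa}
\partial_a\omega=\dd\tr\big(A_a(-i\sigma_3+A_0/a)\big)=\dd H_a[Y]=\partial_a\,\dd\ln F .
\end{equation}

\emph{Step 2: the limit $\ell\to0$.} The function $\hat\psi$ solves an integral equation with an entire kernel and the measure $\chi|2x|^{2\alpha}dx$ on $(a,0)$. This measure and its parameter derivatives tend to zero in total variation. Hence $\ln F\to0$, $Y_1\to\Phi^{(1)}$, and $\hat\psi\to\hat f$ locally uniformly, together with their differentials. Also $A_0+A_a\to A_*$.

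By \eqref{Yloc}, $A_a$ and $\omega_a$ are $O(\ell^{2\alpha})$. The difference $\bv_a-\bv_0$ and its differential are $O(\ell)$. Since $\omega_0\bv_0=(A_0+\alpha I)\dd\bv_0$ and $\omega_a\bv_a=A_a\dd\bv_a$, we get
\[
(\omega_0+\omega_a)\bv_0=(A_0+A_a+\alpha I)\,\dd\bv_0+O(\ell^{2\alpha+1}).
\]
Now $\bv_0\to(\Gamma_-,\Gamma_+)^T$. So \eqref{bareODE} and \eqref{Phiinf} give
\[
\omega\to(\alpha-\beta)\,\dd\ln\Gamma_-+(\alpha+\beta)\,\dd\ln\Gamma_++\dd(\alpha^2-\beta^2).
\]
The Barnes function satisfies
\begin{equation}\label{Barnes}
x\,\dd\ln\Gamma(1+x)=\dd\Big(\ln G(1+x)+\frac{x^2}2+\frac x2(1-\ln2\pi)\Big).
\end{equation}
Combining these facts with \eqref{omegaa}, we obtain for every $\ell>0$
\begin{equation}\label{dlnF}
\dd\ln F=\omega-\dd\ln\frac{G(1+\alpha+\beta)G(1+\alpha-\beta)}{G(1+2\alpha)} .
\end{equation}

\emph{Step 3: the limit $\ell\to\infty$.} Let $S=e^{-\pi iV_0\sigma_3}$ and $\tilde E_q=S^{-1}E_q$. For $M=N,R,\Delta$ let $\tilde M=S^{-1}MS$. Then $\tilde N$ does not depend on $\alpha,\beta$, and
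\[
Y=S\,\tilde R\,\tilde E_q\,\Psi_q(\zeta_q)\quad\text{in }\D_q .
\]
Multiplying a solution on the left by an analytic matrix $M$ with $\det M=1$ adds $\tr(A_q\,\dd M\,M^{-1})(q)$ to $\omega_q$, where $A_q$ is the residue for the product. Also $2i(Y_1)_{11}=2\mu+2i(R_1)_{11}$, where $R=I+R_1/z+\dots$ at infinity. So $\omega$ is the sum of the following five terms.

\begin{enumerate}
\item The term $2\,\dd\mu$ equals $-i\ell\,\dd\beta$.

\item The factor $S$ gives $2\pi i\beta\,\dd V_0=2\beta\ln(\ell/2)\,\dd\beta+i\pi\beta\,\dd\alpha$, since $\tr\big(\sigma_3(A_0+A_a)\big)=-2\beta$.

\item The model at $a$ gives nothing: it has no parameters, and $\omega_a$ is unchanged when $\bv_a$ is rescaled. By \eqref{Bzero} and $\zeta_0\sim\ell z$, the model at $0$ gives
\[
2\alpha\,\dd\ln\frac{e^{i\pi\beta/2}(\ell/8)^\alpha}{\Gamma(1+2\alpha)}+\dd\alpha .
\]

\item The factors $\tilde E_q$ give $O(1/\ell)$. Indeed, by \eqref{onephi},
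\begin{equation}\label{s3}
\tilde E_q^{-1}\dd\tilde E_q=-(\varphi-\varphi(q))\,\Psi_q^0\sigma_3(\Psi_q^0)^{-1}\dd\beta,\qquad B_\nu^0\sigma_3(B_\nu^0)^{-1}=-\mat0{1/\eta}\eta0,
\end{equation}
and $(\varphi-\varphi(q))/\eta=O(1/\ell)$, while the residues of the models are $O(1)$.

\item The factor $\tilde R$ and the term $2i\,\dd(R_1)_{11}$ together give the sum of the residues at $0$, $a$ and $\infty$ of $\tr(\tilde\cL\,\dd\tilde R\,\tilde R^{-1})$, where $\tilde\cL=S^{-1}Y'Y^{-1}S$. By Cauchy's theorem, this sum is an integral of the jump of $\dd\tilde R\,\tilde R^{-1}$. The estimates for the jumps of $\tilde R$ remain valid after applying $\dd$. So the sum is
\[
-\sum_q\frac1{2\pi i}\oint_{\partial\D_q}\tr(\tilde\cL\,\dd\tilde\Delta)\,dz+O(1/\ell).
\]
On the circles, $\tilde\cL=-i\phi_0'\tilde N\sigma_3\tilde N^{-1}+O(1/\ell)$, and the main term does not depend on $\alpha,\beta$. By \eqref{Basy} and \eqref{s3},
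\[
\tr\big(-i\phi_0'\tilde N\sigma_3\tilde N^{-1}\tilde\Delta\big)=-\Big(\nu^2+\frac14\Big)\frac{\zeta_q'}{2\zeta_q}.
\]
So this contribution is $\dd(2\alpha^2)+O(1/\ell)$.
\end{enumerate}

Adding the five terms and using \eqref{Barnes} with $x=2\alpha$, we find
\[
\omega=\dd\Big(-i\beta\ell+\beta^2\ln\frac\ell2+\alpha^2\ln\frac\ell8+i\pi\alpha\beta+\ln\frac{(2\pi)^\alpha}{G(1+2\alpha)}\Big)+O\Big(\frac1\ell\Big).
\]
By \eqref{dlnF} and \eqref{oneF}, $\dd\cE=O(1/\ell)$. Hence $\cE^*=0$ for this type.

\subsection{Separation of the gaps}

Fix a type. We choose sets $\Sigma(d)$ of this type whose intervals all have length $2$. The \emph{central} interval is $(-1,1)$ in case (I) and $(-2,0)$ in case (III); there is none in case (II). The other intervals have midpoints $x_j=l_jd$, with fixed distinct non-zero integers $l_j$. We let $d\ge d_0$, with $d_0$ large. A superscript $(j)$ marks an object constructed for the single interval $\Sigma_j$.

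\emph{Step 1: the phase function for $\Sigma(d)$.} Suppose that $v$ is analytic in the disc of radius $2$ about the midpoint of $\Sigma_j$, with oscillation at most $M$ there. Then \eqref{gdef} gives $g^{(j)}[v]=O\big(M/(1+\dist(z,\Sigma_j))\big)$. This applies to $\vartheta_0$ with $M=O(1)$, and to $\vartheta_1$ on the non-central intervals with $M=O(1/d)$. On the central interval, $g^{(j)}[\vartheta_1]$ does not depend on $d$.

The sum $\sum_kg^{(k)}[v]$ satisfies \eqref{gjump} on $\Sigma_j$ up to the term $\sum_{k\ne j}g^{(k)}[v]$, whose oscillation in the disc is $O(d^{-2})$. We correct this term in the same way and repeat. This gives a geometric series with ratio $O(d^{-2})$. Hence, for $v=\vartheta_0,\vartheta_1$,
\begin{equation}\label{gsep}
g[v](z)=\sum_jg^{(j)}[v](z)+O\Big(\frac{d^{-2}}{1+\dist(z,\Sigma(d))}\Big).
\end{equation}
Let $y_j(z)=z-x_j+\sqrt{(z-x_j)^2-1}$, where $x_j$ is the midpoint of $\Sigma_j$ also for the central interval. Up to a constant, $2\pi iu_j-\ln(y_j/y_0)$ equals $g[\ln|y_j/y_0|]$, which is $O(1/d)$ by the same argument. So $\Im\tau_{jk}=\pi^{-1}(1+\delta_{jk})\ln d+O(1)$. In particular $\Theta\to1$ uniformly on $\mathbb R^m$ as $d\to\infty$.

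\emph{Step 2: the limit $d\to\infty$ at fixed $s$.} By \eqref{Phiinf}, the kernel tends to the sine kernel on each non-central interval of $s\Sigma(d)$. Between different intervals it is $O(1/d)$, apart from the factor $|x|^\alpha$ at the origin. By Hadamard's inequality we may pass to the limit in the Fredholm series. So $F(s\Sigma(d))$ tends to the product of the determinant of the central interval and one sine-kernel determinant on $(-s,s)$ for each other interval.

By Step 1, $\cF_\infty(s\Sigma(d))$ tends to the corresponding sum. Here we use that the terms $\epsilon_p\epsilon_q\ln|p-q|$ belonging to two different intervals cancel in the limit. The one-interval cases are already proved, so
\begin{equation}\label{limd}
\lim_{d\to\infty}\cE(s\Sigma(d))=O(1/s).
\end{equation}

\emph{Step 3: an estimate uniform in $s$ and $d$.} For $\Sigma(d)$ and arbitrary real $V_j$, consider the function equal to $N(N^{(j)})^{-1}$ in the discs $|z-x_j|<d/4$ and to $N$ elsewhere. Its only jumps are on these circles, and they are $I+O(1/d)$. By small-norm theory in the variable $z/d$, it is $I+O(1/d)$ everywhere.

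Together with \eqref{gsep}, this shows that the bounds on the jumps of $R$ in Section \ref{sec:RH} hold for $s\Sigma(d)$ uniformly in $d\ge d_0$, with discs of radius $\delta s$. In the variable $z/s$ the contour consists of translates of finitely many fixed pieces, so the Cauchy operators are uniformly bounded. Hence $R_+-R_-$ has $L^1$ norm $O(1)$ in the variable $z$.

Let $C_j$ be the circle $|z-sx_j|=sd/3$ around a non-central interval. Its distance from the contour is of order $sd$. So on $C_j$
\[
R=I+O\Big(\frac1{sd}\Big),\qquad R'=O\Big(\frac1{s^2d^2}\Big),\qquad P'P^{-1}=-i\sigma_3+O\Big(\frac1d\Big).
\]
Since $Y=RP$ on $C_j$ and $\oint_{C_j}R'dz=0$, we obtain
\[
\sum_{p\text{ inside }C_j}\big(H_p[Y]-H_p[P]\big)=\frac1{2\pi i}\oint_{C_j}\tr\Big(R^{-1}R'P'P^{-1}+\frac12(R^{-1}R')^2\Big)dz=O\Big(\frac1{sd^2}\Big).
\]
As $d$ varies, the two endpoints inside $C_j$ move with the common velocity $sl_j$. Propositions \ref{prop:diff} and \ref{prop:tau} then give $\partial_d(\ln F-\cT)(s\Sigma(d))=O(d^{-2})$, uniformly for $s\ge s_0$.

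The remaining sum in \eqref{Eform} differs from its limit as $d\to\infty$ by a quantity that does not depend on $s$. By \eqref{gsep} this quantity is $O(1/d)$. With \eqref{limd} we arrive at
\[
\cE(s\Sigma(d))=O(1/s)+O(1/d).
\]
Letting $s\to\infty$ gives $\cE^*=O(1/d)$. Since $d$ is arbitrary, $\cE^*=0$. Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:thm2}

By Proposition \ref{prop:osc}, it suffices to show that $\cE_n(n\Sigma)=O(1/n)$ for one set $\Sigma$ of each type.

\emph{Step 1: $\cE_n(n\Sigma)\to0$.} Fix $s$. By \cite[Lemma 5 and the proof of Lemma 6]{dkv}, the rescaled Christoffel--Darboux kernel converges to $K^{(\alpha,\beta)}$ up to conjugation. The convergence is uniform on bounded sets once the factor $|xy|^\alpha$ is removed. Hence $F_n(s\Sigma)\to F(s\Sigma)$. The functions \eqref{vthn} converge to \eqref{vth} near $s\overline\Sigma$, so also $\cF_n(s\Sigma)\to\cF_\infty(s\Sigma)$. Proposition \ref{prop:osc} and Theorem \ref{thm1} now give $\limsup_n|\cE_n(n\Sigma)|=O(1/s)$. Since $s$ is arbitrary, the claim follows.

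\emph{Step 2: reduction to symmetric arcs.} We check that $\cF_n(\Sigma)$ depends only on the arcs $\lambda(\Sigma)$, and not on $c$. A change of $c$ is a real M\"obius map $M$ with $M(0)=0$ and $M'(0)=1$. It preserves $\vartheta_1$, and it changes $\vartheta_0$ by a multiple of $\pi n$ on each interval. So $V$ changes by integers, up to relabeling the intervals. The function $g$ changes by a real constant, which cancels in $\mu+\Lambda(g)$. The last sum in \eqref{Tdef} changes by $-\frac1{16}\sum_p\ln M'(p)$. Each $r_p$ is divided by $M'(p)$, which compensates for this in \eqref{Fdef}.

A configuration of $m+1$ arcs can be deformed, within its case (I), (II) or (III), into one that is invariant under rotation by $2\pi/(m+1)$. In case (II) we also arrange that $1$ is the midpoint of a complementary arc. Finitely many values of $c$ cover the deformation. By Proposition \ref{prop:osc} with $s=s'=n$, it is enough to treat such a symmetric configuration $\mathcal G=\lambda(n\Sigma)$.

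\emph{Step 3: the rate.} By \eqref{Phin} and the RH problem for $Y$, the matrix $XC\mathsf Y$ has no jump on $\mathcal G$. If $1\in\mathcal G$, its singularity there is removable, because $Y$ is admissible. So, up to a constant left factor, it is the solution $\mathsf Y^{\mathcal G}$ of the orthogonal polynomial problem for the symbol of $D_n(\mathcal G)$. We have $D_{n+1}(\mathcal G)/D_n(\mathcal G)=\mathsf Y^{\mathcal G}_{12}(0)$. Evaluate $YLe^{i\vartheta\sigma_3}$ at $\xi$ and $YUe^{i\vartheta\sigma_3}$ at $\bar\xi$. At these points they equal $RNe^{-ig\sigma_3}$, and \eqref{Phin} gives
\begin{equation}\label{ratio}
\frac{D_{n+1}(\mathcal G)}{D_n(\mathcal G)}=e^{-2\Im g(\xi)}\Big[N(\bar\xi)^{-1}R(\bar\xi)^{-1}R(\xi)N(\xi)\Big]_{22}.
\end{equation}
The entry $[N(\bar\xi)^{-1}N(\xi)]_{22}$ is positive by \eqref{Nform}, since $u(\bar\xi)-u(\xi)$ is real and $0<\arg\gamma(\xi)<\pi/4$.

By uniqueness, $g_0$ is invariant under the rotation. So $\phi_0$ increases by $\pi n/(m+1)$ across each bounded complementary interval. In case (II), reflection symmetry shows that $\phi_0(0)-\pi V_0[\vartheta_0]$ is a multiple of half that amount. Therefore $V$ modulo $\mathbb Z^m$ is periodic in $n$ with period $2(m+1)$. In case (II), so is $n^{2\beta}e^{2i(\phi_0(0)-\pi V_0)}$.

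Now pass to the variable $z/n$ and conjugate by $e^{\pi iV_0\sigma_3}$, which does not affect \eqref{ratio}. Then $N$ is periodic in $n$, and so is $n\Delta$ near each endpoint. Near the origin in case (II), $n\Delta$ is a combination of $1$ and $n^{\pm2\beta}$ with periodic coefficients. Since $g(\xi)$ is affine in $n$, \eqref{Rexp} and \eqref{ratio} give
\[
\ln\frac{D_{n+1}(\mathcal G)}{D_n(\mathcal G)}=k_1n+k_2(n)+\frac{k_3(n)+k_4(n)n^{2\beta}+k_5(n)n^{-2\beta}}n+O(n^{-2}),
\]
with $k_1$ constant and $k_2,\dots,k_5$ periodic.

We sum this over $n$. On each residue class modulo $2(m+1)$, the quantity $\ln D_n(\mathcal G)$ is then a linear combination of
\[
n^2,\quad n,\quad\ln n,\quad1,\quad n^{2\beta},\quad n^{-2\beta},
\]
up to $O(1/n)$. The same holds for $\cF_n(n\Sigma)$ by its definition. It also holds for $\ln D_n(\emptyset)$, by Stirling's formula and the classical product
\[
D_n(\emptyset)=\prod_{k=0}^{n-1}\frac{k!\,\Gamma(k+1+2\alpha)}{\Gamma(k+1+\alpha+\beta)\Gamma(k+1+\alpha-\beta)} .
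\]
So it holds for $\cE_n(n\Sigma)$. A combination of these functions that tends to zero along an arithmetic progression vanishes identically. By Step 1, $\cE_n(n\Sigma)=O(1/n)$. Theorem \ref{thm2} is proved. \qed

\end{document}
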